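\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\ms}[1]{\mathsf{#1}}
\newcommand{\ovl}[1]{\overline{#1}}
\newcommand{\tr}[1]{\mathrm{tr}[#1]}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\newcommand{\nM}[1]{\|#1\|_{\ms M}}
\newcommand{\f}{\varphi}
\newcommand{\Om}{\Omega}
\newtheorem{lemma}{Lemma}
\newtheorem{theor}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\begin{document}

\title[Kraus decomposition of covariant instruments]
{A direct proof of the Kraus decomposition\\ of covariant quantum instruments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haapasalo and Pellonp\"a\"a proved Holevo's conjecture that a covariant quantum
instrument is an integral of translates of a single family of Kraus operators,
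for a unimodular type-I symmetry group and a compact stability subgroup. We give
a short proof of their theorem, with the same domain for the Kraus operators. It
uses no dilation of the instrument, no imprimitivity theorem, and no
classification of covariant observables. One Cauchy--Schwarz estimate shows that
suitable matrix elements of the instrument have continuous densities, and the
Kraus operators are read off from the values of these densities at one point. We
also treat square-integrable representations and, on the G\aa rding domain,
arbitrary locally compact second countable groups and closed subgroups.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A quantum measurement produces an outcome and a new state, and an instrument
describes both \cite{davies}. If $\mc V$ and $\mc K$ are the input and output
Hilbert spaces, an instrument assigns to each set $X$ of outcomes a normal
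completely positive (CP) map $\Gamma(\cdot,X):\mc L(\mc K)\to\mc L(\mc V)$. It is
covariant under a group $G$ if moving the outcomes by $g\in G$ has the same
effect as transforming the input and the output by unitary representations
$U(g)$ and $u_g$.

When the outcomes form a finite homogeneous space $G/H$, covariant instruments
are easy to describe. One takes Kraus operators $\ms B_j$ for the CP map at the
point $H$, and then $u_g\ms B_jU(g)^*$ are Kraus operators at the point $gH$. For
continuous outcomes this argument breaks down, since single points have
probability zero and densities are defined only almost everywhere. The operators
$\ms B_j$ may also be unbounded, so a domain has to be found for them.

Davies treated finite-dimensional representations of compact groups
\cite{davies}. Holevo studied Abelian groups and conjectured the general form
\cite{holevo98}, and Carmeli, Heinosaari, and Toigo settled the case of an
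irreducible representation and a compact $H$ \cite{CHT}. Haapasalo and
Pellonp\"a\"a proved the conjecture for arbitrary representations of a unimodular
type-I group with compact $H$ \cite[Theorem 6]{HP}. This structure theorem, to
which their paper leads, is our subject. Their proof constructs covariant
dilations of the instrument and of its marginals, brings them to induced form by
means of direct integrals and strict cocycles, and combines the result with a
classification of covariant observables that extends
\cite{holevo87,holevopell}. The later refinement \cite{HP21} again relies on that
classification for these groups.

In this paper, we make the argument for finite spaces work directly. If
$\ms M=\Gamma(I,\cdot)$ and $\nu$ is the invariant measure on $G/H$, then
Tonelli's theorem and the Cauchy--Schwarz inequality give
$$
\|\ms M(X)^{1/2}U(f)\psi\|\leq\nu(X)^{1/2}\,\|f\|_2\,\|\psi\|,
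\qquad f\in C_c(G),\quad\psi\in\mc V.
$$
This inequality makes the relevant densities continuous, so that they can be
evaluated at a point. As it involves only the $L^2$-norm of $f$, the Plancherel
theorem carries the conclusion to the whole domain used in \cite{HP}.

Evaluating the densities of smoothed vectors at a point is an old idea. It
underlies the proofs of the imprimitivity theorem by Poulsen \cite{poulsen} and
{\O}rsted \cite{orsted}. Cassinelli and De Vito \cite{CDV}, following a remark in
\cite{CH}, applied it to covariant positive operator measures, obtaining the
densities from auxiliary measures on $G\times G$; theirs is the work closest to
ours in method. The averaging identity behind the inequality above is familiar
from the square-integrable case \cite{werner,KLY}, and we extract Kraus operators
as Choi does for matrices \cite{choi}. Our contribution is the observation that
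this one inequality yields both the continuity and the full domain, after which
Choi's argument applies to the instrument itself.

Section \ref{sec:def} fixes the notation. The inequality and the statement about
the domain are Lemmas \ref{lem:est} and \ref{lem:dom} of Section \ref{sec:obs}.
The structure theorem is Theorem \ref{thm:main} of Section \ref{sec:instr}; its
proof uses these two lemmas and a standard fact about translations, proved in the
appendix. The rest is supplementary: Corollary \ref{cor:sq} concerns
square-integrable representations, and Section \ref{sec:gen} removes the
assumptions on $G$ and $H$.

\section{Notations and definitions}\label{sec:def}

Hilbert spaces are complex, inner products are linear in the second argument, and
$\mc L(\mc K)$ is the algebra of bounded operators on $\mc K$. We fix a locally
compact second countable (lcsc) group $G$ with unit $e$ and left Haar measure
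$dg$, and strongly continuous unitary representations $g\mapsto U(g)$ and
$g\mapsto u_g$ of $G$ on separable Hilbert spaces $\mc V$ and $\mc K$. For
$f\in C_c(G)$, put $U(f)=\int_Gf(g)U(g)\,dg$. The {\it G\aa rding domain}
$$
\mb G=\mathrm{lin}\{U(f)\psi\,|\,f\in C_c(G),\ \psi\in\mc V\}
$$
is dense in $\mc V$. It is $U$-invariant, because
$U(g)U(f)=U\big(f(g^{-1}\,\cdot\,)\big)$.

Let $H$ be a closed subgroup of $G$, let $\Om=G/H$ with its Borel
$\sigma$-algebra $\mc B(\Om)$, and write $q(g)=\ovl g=gH$. {\it Until Section
\ref{sec:gen}, $G$ is unimodular and $H$ is compact.} We let $\nu(X)$ be the Haar
measure of $q^{-1}(X)$. Then $\nu$ is an invariant Radon measure on $\Om$ which
is positive on nonempty open sets.

\begin{defn}
A map $\Gamma:\mc L(\mc K)\times\mc B(\Om)\to\mc L(\mc V)$ is a {\it covariant
instrument} if each $\Gamma(\cdot,X)$ is linear, normal, and CP, each
$\Gamma(b,\cdot)$ is weakly $\sigma$-additive, $\Gamma(I,\Om)=I$, and
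$$
\Gamma(u_gbu_g^*,gX)=U(g)\Gamma(b,X)U(g)^*
$$
for all $g$, $b$, and $X$. The set of these maps is denoted by $\mc I_u^U(\Om)$.
A {\it covariant observable} is a normalized positive operator measure
$\ms M:\mc B(\Om)\to\mc L(\mc V)$ with $\ms M(gX)=U(g)\ms M(X)U(g)^*$. In
particular, $\Gamma(I,\cdot)$ is a covariant observable.
\end{defn}

\section{Covariant observables and bounded densities}\label{sec:obs}

In this section, $\ms M$ is a covariant observable.

\begin{defn}\label{def:D}
For $\f\in\mc V$, let $\nM{\f}$ be the least $c\geq0$ such that
$$
\|\ms M(X)^{1/2}\f\|\leq c\,\nu(X)^{1/2}\quad\text{whenever }\nu(X)<\infty,
$$
and let $\nM{\f}=\infty$ if there is no such $c$. Let $\mb D$ be the set of those
$\f\in\mc V$ for which $\inf_{\psi\in\mb G}\nM{\f-\psi}=0$.
\end{defn}

The function $\nM{\cdot}$ is homogeneous, subadditive, and $U$-invariant. It is
lower semicontinuous on $\mc V$, since the condition $\nM{\f}\leq c$ defines a
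closed set.

\begin{lemma}\label{lem:est}
For all $\psi\in\mc V$, $X\in\mc B(\Om)$, and $f\in C_c(G)$,
\begin{gather}
\int_G\|\ms M(X)^{1/2}U(g)\psi\|^2\,dg=\nu(X)\|\psi\|^2,\label{average}\\
\nM{U(f)\psi}\leq\|f\|_2\|\psi\|.\label{estimate}
\end{gather}
The set $\mb D$ is a $U$-invariant subspace on which $\nM{\cdot}$ is a finite
seminorm. It is separable for this seminorm, and $\nM{U(g)\f-\f}\to0$ as $g\to e$
for each $\f\in\mb D$.
\end{lemma}

\begin{proof}
Let $m=\ip{\psi}{\ms M(\cdot)\psi}$. By covariance, the integrand in
\eqref{average} is $m(g^{-1}X)=\int_\Om\chi_X(gx)\,dm(x)$. For $x=\ovl a$, the
set $\{g\,|\,gx\in X\}=q^{-1}(X)a^{-1}$ has Haar measure $\nu(X)$, so Tonelli's
theorem gives \eqref{average}. By the Cauchy--Schwarz inequality,
$$
\|\ms M(X)^{1/2}U(f)\psi\|\leq\int_G|f(g)|\,\|\ms M(X)^{1/2}U(g)\psi\|\,dg
\leq\|f\|_2\,\nu(X)^{1/2}\|\psi\|,
$$
which is \eqref{estimate}. The remaining claims hold for $\mb G$ by
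\eqref{estimate}, because $L^2(G)$ and $\mc V$ are separable and translation is
continuous in $L^2(G)$. They pass to $\mb D$ by approximation, as each $U(g)$
preserves $\nM{\cdot}$.
\end{proof}

\subsection{The domain for a type-I group}

Suppose that $G$ is of type I. We realize each $\tau$ in the unitary dual
$\hat G$, measurably in $\tau$, as a representation $g\mapsto\tau_g$ on a Hilbert
space $\mc K(\tau)$, and put $\hat f(\tau)=\int_Gf(g)\tau_g\,dg$. Let $\mu$ be
the Plancherel measure. The Plancherel theorem \cite[\S18.8]{dixmier} states that
$f\mapsto\hat f$ extends from $C_c(G)$ to a unitary map of $L^2(G)$ onto the
space of measurable fields $F$ of Hilbert--Schmidt operators with
$\|F\|^2=\int\|F(\tau)\|_{\rm HS}^2\,d\mu(\tau)<\infty$. As in \cite{HP}, we
write
\begin{equation}\label{decomp}
\mc V=\int_{\hat G}^\oplus\mc K(\tau)\otimes\mc L(\tau)\,d\mu(\tau),\qquad
\big(U(g)\f\big)(\tau)=(\tau_g\otimes I)\f(\tau),
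\end{equation}
where the multiplicity spaces $\mc L(\tau)$ may be zero.

\begin{rem}
The form \eqref{decomp} is available whenever a covariant observable exists. By
multiplicity theory \cite[\S\S8.4, 8.6]{dixmier}, any representation of $G$ on a
separable space has such a decomposition, with nonzero multiplicities, over a
measure whose class is unique, and the measure of a subrepresentation is
absolutely continuous with respect to that of the whole representation. If
$0<\nu(X)<\infty$, then by \eqref{average} the map sending $\psi$ to the function
$g\mapsto\nu(X)^{-1/2}\ms M(X)^{1/2}U(g^{-1})\psi$ is an isometry
$\mc V\to L^2(G;\mc V)$. It embeds $U$ in a multiple of the left regular
representation. Hence the measure of $U$ has a density with respect to $\mu$, and
multiplication by the square root of this density gives \eqref{decomp}.
\end{rem}

Let $\mb V$ be the linear span of those $\f\in\mc V$ for which
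\begin{equation}\label{elementary}
\f(\tau)=\zeta(\tau)\otimes\xi(\tau),\qquad
\int_{\hat G}\|\f(\tau)\|\,d\mu(\tau)<\infty,
\end{equation}
with measurable fields $\zeta$ and $\xi$. This is the dense $U$-invariant domain
of \cite[Section 7]{HP}. It does not depend on $\ms M$. The next proof adapts the
usual way of writing a function of the Fourier algebra as a convolution of two
$L^2$-functions \cite{eymard}.

\begin{lemma}\label{lem:dom}
$\mb V\subseteq\mb D$.
\end{lemma}

\begin{proof}
Let $\f$ be as in \eqref{elementary}, and put $a(\tau)=\|\f(\tau)\|$ and
$w=(a+a^2)^{1/2}\in L^2(\mu)$. Let $P(\tau)$ be the projection onto
$\mb C\zeta(\tau)$ and define, with $0/0=0$,
$$
F(\tau)=w(\tau)P(\tau),\qquad\psi(\tau)=\f(\tau)/w(\tau).
$$
Then $\|F\|<\infty$ and $\f(\tau)=(F(\tau)\otimes I)\psi(\tau)$. Moreover,
$\|\psi(\tau)\|^2\leq\min\{1,a(\tau)\}$, so $\psi\in\mc V$. By the Plancherel
theorem, there is an $L^2$-Cauchy sequence $f_n\in C_c(G)$ with $\hat f_n\to F$.
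Since $(U(f_n)\psi)(\tau)=(\hat f_n(\tau)\otimes I)\psi(\tau)$ and
$\|\psi(\tau)\|\leq1$, we have $\|U(f_n)\psi-\f\|\leq\|\hat f_n-F\|\to0$. Lower
semicontinuity and \eqref{estimate} now give
$$
\nM{\f-U(f_n)\psi}\leq\liminf_{k\to\infty}\|f_k-f_n\|_2\|\psi\|,
$$
and the right side tends to $0$ as $n\to\infty$.
\end{proof}

\section{Covariant instruments}\label{sec:instr}

The following is Theorem 6 of \cite{HP}. For operators $\ms B_j$ from a
$U$-invariant subspace of $\mc V$ to $\mc K$, we abbreviate
$$
\ms B_j(g)=u_g\ms B_jU(g)^*.
$$

\begin{theor}\label{thm:main}
Let $G$ be unimodular and of type I, let $H$ be compact, and let
$\Gamma\in\mc I_u^U(\Om)$. Then there is a finite or infinite sequence of linear
operators $\ms B_j:\mb V\to\mc K$ such that, for all $\f,\psi\in\mb V$,
$b\in\mc L(\mc K)$, $h\in H$, and $X\in\mc B(\Om)$,
\begin{gather}
\sum_j\ip{\ms B_j\f}{u_h^*bu_h\ms B_j\f}
=\sum_j\ip{\ms B_jU(h)\f}{b\ms B_jU(h)\f},\label{Hinv}\\
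\int_\Om\sum_j\|\ms B_jU(g)^*\f\|^2\,d\nu(\ovl g)=\|\f\|^2,\label{norm}\\
\ip{\f}{\Gamma(b,X)\psi}
=\int_X\sum_j\ip{\ms B_j(g)\f}{b\ms B_j(g)\psi}\,d\nu(\ovl g).\label{kraus}
\end{gather}
Conversely, a map $\Gamma$ defined by \eqref{kraus}, with operators satisfying
\eqref{Hinv} and \eqref{norm}, belongs to $\mc I_u^U(\Om)$.
\end{theor}

\begin{proof}
Let $\ms M=\Gamma(I,\cdot)$. We construct the operators on $\mb D$; by Lemma
\ref{lem:dom}, they can then be restricted to $\mb V$.

{\it Step 1: continuous densities.} For $s=(\f,\xi)$ and $t=(\psi,\eta)$ in
$\mb D\times\mc K$, consider the complex measure
$$
m_{s,t}(X)=\big\langle\f\,\big|\,\Gamma(\kb{\xi}{\eta},X)\psi\big\rangle.
$$
Any operator matrix of the form $(\kb{\xi_i}{\xi_k})_{i,k}$ is positive. By
complete positivity, $(s,t)\mapsto m_{s,t}(X)$ is therefore a positive
semidefinite kernel, and so $|m_{s,t}(X)|^2\leq m_{s,s}(X)m_{t,t}(X)$. Also,
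$m_{s,s}(X)\leq\|\xi\|^2\ip{\f}{\ms M(X)\f}$. Hence $m_{s,t}$ has a density
$p_{s,t}$ with respect to $\nu$, and
\begin{equation}\label{pbound}
\|p_{s,t}\|_\infty\leq\nM{\f}\,\|\xi\|\,\nM{\psi}\,\|\eta\|.
\end{equation}
Write $gs=(U(g)\f,u_g\xi)$. Covariance says that $m_{gs,gt}(gX)=m_{s,t}(X)$, that
is,
\begin{equation}\label{pcov}
p_{s,t}(g^{-1}x)=p_{gs,gt}(x)
\end{equation}
for almost all $x$. The density $p_{s,t}$ is additive in each of
$\f,\xi,\psi,\eta$. Thus \eqref{pbound}, Lemma \ref{lem:est}, and the continuity
of $u$ show that $\|p_{gs,gt}-p_{s,t}\|_\infty\to0$ as $g\to e$. By \eqref{pcov}
and Lemma \ref{lem:cont} of the appendix, we may take every $p_{s,t}$ to be
continuous. Identities and inequalities for these densities that hold almost
everywhere, \eqref{pcov} in particular, then hold everywhere.

{\it Step 2: Kraus operators at the point $\ovl e$.} Each sum
$\sum_{i,k}p_{s_i,s_k}$ is the continuous density of a positive measure, so it is
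nonnegative at $\ovl e$. Consequently,
$$
\ip{\f\otimes\ovl\xi}{\psi\otimes\ovl\eta}=p_{s,t}(\ovl e)
$$
defines a semi-inner product on the algebraic tensor product of $\mb D$ and the
conjugate space of $\mc K$. By \eqref{pbound},
$\|\psi\otimes\ovl\eta\|\leq\nM{\psi}\|\eta\|$, so the associated Hilbert space
is separable by Lemma \ref{lem:est}. Choose an orthonormal basis $(v_j)$ of this
space. By the same bound,
$$
\ip{\eta}{\ms B_j\psi}=\ip{v_j}{\psi\otimes\ovl\eta}
$$
defines linear operators $\ms B_j:\mb D\to\mc K$, and Parseval's identity reads
\begin{equation}\label{parseval}
p_{s,s}(\ovl e)=\sum_j|\ip{\xi}{\ms B_j\f}|^2,\qquad s=(\f,\xi).
\end{equation}
If $s_i=(\f,\xi_i)$ with $\xi_1,\ldots,\xi_n$ orthonormal, then
$\sum_im_{s_i,s_i}\leq\ip{\f}{\ms M(\cdot)\f}$, whence
$\sum_ip_{s_i,s_i}(\ovl e)\leq\nM{\f}^2$. It follows that
\begin{equation}\label{Bbound}
\sum_j\|\ms B_j\f\|^2\leq\nM{\f}^2,\qquad\f\in\mb D.
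\end{equation}

{\it Step 3: translation to the other points.} Fix $\f\in\mb D$. By
\eqref{Bbound}, the operator $T(g)=\sum_j\kb{\ms B_j(g)\f}{\ms B_j(g)\f}$ is of
trace class. For $s=(\f,\xi)$, equations \eqref{parseval} and \eqref{pcov} give
$$
\ip{\xi}{T(g)\xi}=p_{g^{-1}s,g^{-1}s}(\ovl e)=p_{s,s}(\ovl g).
$$
This has two consequences. First, $T(g)$ depends only on $\ovl g$. Multiplying
$T(e)=T(h^{-1})$ by $u_h^*bu_h$ and taking the trace gives \eqref{Hinv}. Second,
$$
\ip{\f}{\Gamma(b,X)\f}=\int_X\tr{bT(g)}\,d\nu(\ovl g)
$$
holds for $b=\kb{\xi}{\xi}$. By normality and monotone convergence, it holds for
every projection $b$, and the case $b=I$, $X=\Om$ is \eqref{norm}. The
projections span a norm-dense subspace of $\mc L(\mc K)$, so by \eqref{norm} and
dominated convergence it holds for all $b$. Polarization gives \eqref{kraus}.

{\it Step 4: the converse.} The integrand in \eqref{kraus} depends only on
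$\ovl g$ by \eqref{Hinv}; its measurability is part of the assumption that
\eqref{kraus} defines $\Gamma$. By \eqref{norm} and the Cauchy--Schwarz
inequality, $\|\Gamma(b,X)\|\leq\|b\|$ and $\Gamma(I,\Om)=I$. It therefore
suffices to check the other properties on the dense subspace $\mb V$. Complete
positivity follows from
$$
\sum_{i,k}\ip{\f_i}{\Gamma(b_i^*b_k,X)\f_k}
=\int_X\sum_j\Big\|\sum_kb_k\ms B_j(g)\f_k\Big\|^2\,d\nu(\ovl g).
$$
Dominated convergence gives $\sigma$-additivity. Monotone convergence gives
normality, for which increasing sequences suffice since $\mc K$ is separable.
Covariance follows from $\ms B_j(ag)=u_a\ms B_j(g)U(a)^*$ and the invariance of
$\nu$.
\end{proof}

\begin{rem}\label{rem:D}
The type-I assumption entered only through Lemma \ref{lem:dom}. For every
unimodular $G$, Steps 1--3 give \eqref{Hinv}--\eqref{kraus} and \eqref{Bbound}
on $\mb D$.
\end{rem}

\subsection{Square-integrable representations}

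The same estimates show that the Kraus operators are bounded in the
square-integrable case; compare \cite{CHT} and \cite[Theorem 7]{HP}.

\begin{cor}\label{cor:sq}
Let $G$ be unimodular and $H$ compact. Suppose that there is $d>0$ with
$\int_G|\ip{\f}{U(g)\psi}|^2\,dg=d\,\|\f\|^2\|\psi\|^2$ for all
$\f,\psi\in\mc V\neq\{0\}$. Then each $\Gamma\in\mc I_u^U(\Om)$ satisfies
\eqref{Hinv}--\eqref{kraus} on all of $\mc V$, with Hilbert--Schmidt operators
$\ms B_j$ such that $\sum_j\tr{\ms B_j^*\ms B_j}=1/d$.
\end{cor}

\begin{proof}
Expansion in an orthonormal basis gives
$\int_G\|AU(g)\psi\|^2\,dg=d\,\tr{A^*A}\|\psi\|^2$ for any bounded operator $A$
from $\mc V$ to a separable Hilbert space. For $A=\ms M(X)^{1/2}$, comparison
with \eqref{average} yields $\tr{\ms M(X)}=\nu(X)/d$, and so
$\nM{\f}\leq d^{-1/2}\|\f\|$. Thus $\mb D=\mc V$, and the operators of Remark
\ref{rem:D} are bounded by \eqref{Bbound}. Taking $A=\ms B_j$ turns \eqref{norm}
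into $d\sum_j\tr{\ms B_j^*\ms B_j}=1$.
\end{proof}

\section{General symmetry groups}\label{sec:gen}

The extension to non-unimodular groups and non-compact stability subgroups is
posed as a problem in \cite[Section 8]{HP}. On the G\aa rding domain, a local
version of the preceding proof provides it.

Let $G$ be any lcsc group and $H$ any closed subgroup, with left Haar measure
$dh$. We recall from \cite[Section 2.6]{folland} that there are a continuous
function $\rho:G\to(0,\infty)$, with $\rho(gh)=\rho(g)\rho(h)$ for $g\in G$ and
$h\in H$, and a Radon measure $\nu$ on $\Om$ such that
\begin{equation}\label{weil}
\int_Gf(g)\rho(g)\,dg=\int_\Om\int_Hf(gh)\,dh\,d\nu(\ovl g)
\end{equation}
for all Borel functions $f\geq0$. The measure $\nu$ is positive on nonempty open
sets, and $\nu(aX)=\int_X\lambda(a,x)\,d\nu(x)$ with
$\lambda(a,\ovl g)=\rho(ag)/\rho(g)$. The earlier setting corresponds to
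$\rho=1$.

\begin{theor}\label{thm:gen}
Theorem \ref{thm:main} holds for any lcsc group $G$ and closed subgroup $H$ if
$\mb V$ is replaced by $\mb G$, the right side of \eqref{Hinv} is multiplied by
$\rho(h)$, and the integrands in \eqref{norm} and \eqref{kraus} are divided by
$\rho(g)$.
\end{theor}

\begin{proof}
For compact $C\subseteq\Om$, define $\|\f\|_C$ as in Definition \ref{def:D},
using only sets $X\subseteq C$. Let $L\subseteq G$ be compact. Choose a compact
$A\subseteq G$ with $q(A)\supseteq L^{-1}C$ and a nonnegative $k\in C_c(G)$ with
$k\rho\geq1$ on $LA$. For $X\subseteq C$, the set $\{g\in L\,|\,gx\in X\}$ is
empty unless $x=\ovl a$ with $a\in A$, and then it lies in
$(LA\cap q^{-1}(X))a^{-1}$. The modular function is bounded on $A^{-1}$, and
$\ovl g\mapsto\int_Hk(gh)\,dh$ is bounded on $\Om$. Hence \eqref{weil}, applied
to $k\chi_{q^{-1}(X)}$, bounds the Haar measure of this set by $c^2\nu(X)$, with
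$c$ independent of $x$ and $X$. The proof of Lemma \ref{lem:est}, with the
integrals taken over $L$, now gives
$$
\|U(f)\psi\|_C\leq c\,\|f\|_2\|\psi\|,\qquad\mathrm{supp}\,f\subseteq L.
$$
So each $\|\cdot\|_C$ is finite on $\mb G$, and $\|U(g)\f-\f\|_C\to0$ as $g\to e$
for $\f\in\mb G$. Since $G$ is $\sigma$-compact, $\mb G$ is separable for
$\|\cdot\|_C$.

In Step 1, the bound \eqref{pbound} now holds in each $L^\infty(C,\nu)$ with
$\|\cdot\|_C$ in place of $\nM{\cdot}$, and \eqref{pcov} becomes
$$
p_{s,t}(g^{-1}x)=\lambda(g,g^{-1}x)\,p_{gs,gt}(x).
$$
The extra factor tends to $1$ locally uniformly as $g\to e$, so Lemma
\ref{lem:cont} again gives continuous densities. Step 2 is unchanged if we use
$\|\cdot\|_C$ for one compact neighbourhood $C$ of $\ovl e$. In Step 3 we get
$\rho(g)^{-1}\ip{\xi}{T(g)\xi}=p_{s,s}(\ovl g)$ and continue with
$\rho(g)^{-1}T(g)$ in place of $T(g)$. In Step 4, the identity
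$\lambda(a,\ovl g)/\rho(ag)=1/\rho(g)$ replaces the invariance of $\nu$.
\end{proof}

\section{Conclusions and discussion}

A covariant instrument on a homogeneous space can be described as in the finite
case, once the CP map at a point is replaced by the values of continuous
densities at that point. Estimate \eqref{estimate} makes this possible.
Representation theory is needed only to set up the particular domain $\mb V$ and
to place it inside $\mb D$. The dilations of module-valued CP maps and the
extremality criteria of \cite{HP} are separate results, which we have neither
used nor reproved.

A statement like Theorem \ref{thm:gen} should also be obtainable by combining the
covariant dilation of \cite{CHT} with the results of \cite{CDV}; the proof above
needs neither. Our argument does depend on transitivity, because continuity of
translations says nothing about the behaviour of a density across different
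orbits.

\section*{Appendix: An auxiliary lemma}

The following fact is standard. Here $G$, $H$, and $\nu$ are as in Section
\ref{sec:def} or, more generally, as in Section \ref{sec:gen}.

\begin{lemma}\label{lem:cont}
Let $p\in L^\infty_{\rm loc}(\Om,\nu)$. Suppose that $p(g^{-1}\,\cdot\,)\to p$ in
$L^\infty(C,\nu)$ as $g\to e$, for each compact $C\subseteq\Om$. Then $p$ agrees
almost everywhere with a continuous function.
\end{lemma}

\begin{proof}
Take a locally bounded Borel representative of $p$, and nonnegative
$f_n\in C_c(G)$ of integral $1$ whose supports shrink to $e$. The functions
$$
p_n(\ovl a)=\int_Gf_n(g)\,p(g^{-1}\ovl a)\,dg
=\int_Gf_n(ag)\,p(g^{-1}\ovl e)\,dg
$$
are continuous by the second expression. By the first expression and Fubini's
theorem, $p_n\to p$ in each $L^\infty(C,\nu)$. On an open set, the supremum norm
of a continuous function equals its $L^\infty$-norm. Hence $(p_n)$ converges
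locally uniformly, and its limit is continuous and equals $p$ almost everywhere.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CHT}
C.~Carmeli, T.~Heinosaari, and A.~Toigo, Covariant quantum instruments,
{\it J.\ Funct.\ Anal.} {\bf 257} (2009), 3353--3374; arXiv:0805.3917.

\bibitem{CDV}
G.~Cassinelli and E.~De Vito, Square-integrability modulo a subgroup,
{\it Trans.\ Amer.\ Math.\ Soc.} {\bf 355} (2003), 1443--1465;
arXiv:math-ph/0109033.

\bibitem{CH}
D.~P.~L.~Castrigiano and R.~W.~Henrichs, Systems of covariance and
subrepresentations of induced representations, {\it Lett.\ Math.\ Phys.} {\bf 4}
(1980), 169--175.

\bibitem{choi}
M.-D.~Choi, Completely positive linear maps on complex matrices,
{\it Linear Algebra Appl.} {\bf 10} (1975), 285--290.

\bibitem{davies}
E.~B.~Davies, {\it Quantum Theory of Open Systems}, Academic Press, London, 1976.

\bibitem{dixmier}
J.~Dixmier, {\it $C^*$-Algebras}, North-Holland, Amsterdam, 1977.

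\bibitem{eymard}
P.~Eymard, L'alg\`ebre de Fourier d'un groupe localement compact,
{\it Bull.\ Soc.\ Math.\ France} {\bf 92} (1964), 181--236.

\bibitem{folland}
G.~B.~Folland, {\it A Course in Abstract Harmonic Analysis}, CRC Press,
Boca Raton, 1995.

\bibitem{HP}
E.~Haapasalo and J.-P.~Pellonp\"a\"a, Covariant KSGNS construction and quantum
instruments, {\it Rev.\ Math.\ Phys.} {\bf 29} (2017), 1750020. Our numbering
refers to arXiv:1506.01218 (June 2015).

\bibitem{HP21}
E.~Haapasalo and J.-P.~Pellonp\"a\"a, Optimal covariant quantum measurements,
{\it J.\ Phys.\ A} {\bf 54} (2021), 155304; arXiv:2009.14080.

\bibitem{holevo87}
A.~S.~Holevo, On a generalization of canonical quantization,
{\it Math.\ USSR Izv.} {\bf 28} (1987), 175--188.

\bibitem{holevo98}
A.~S.~Holevo, Radon--Nikodym derivatives of quantum instruments,
{\it J.\ Math.\ Phys.} {\bf 39} (1998), 1373--1387.

\bibitem{holevopell}
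A.~S.~Holevo and J.-P.~Pellonp\"a\"a, Extreme covariant observables for type I
symmetry groups, {\it Found.\ Phys.} {\bf 39} (2009), 625--641.

\bibitem{KLY}
J.~Kiukas, P.~Lahti, and K.~Ylinen, Normal covariant quantization maps,
{\it J.\ Math.\ Anal.\ Appl.} {\bf 319} (2006), 783--801.

\bibitem{orsted}
B.~{\O}rsted, Induced representations and a new proof of the imprimitivity
theorem, {\it J.\ Funct.\ Anal.} {\bf 31} (1979), 355--359.

\bibitem{poulsen}
N.~S.~Poulsen, {\it Regularity Aspects of the Theory of Infinite Dimensional
Representations of Lie Groups}, Ph.D.\ thesis, MIT, 1970.

\bibitem{werner}
R.~Werner, Quantum harmonic analysis on phase space, {\it J.\ Math.\ Phys.}
{\bf 25} (1984), 1404--1411.

\end{thebibliography}

\end{document}
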